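\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
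\DeclareMathOperator{\pr}{pr}
\newcommand{\PEff}{\overline{\Eff}}

\numberwithin{equation}{section}

\title[Effective cones in genus one]{Effective cones of moduli of pointed genus one curves and perfect quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the effective cone of $\Mbar_{1,3}$ and all extremal rays
of its closure. The cone is generated by the boundary and the
Chen--Coskun divisors. For every $n\geq4$ we construct infinitely many
further rigid extremal divisors on $\Mbar_{1,n}$. This settles the
remaining cases $n=3,4,5$ of a question of Chen and Patel. We also
determine the effective cone of the genus one Hassett space with $n$
points of weight $1/(n-1)$ for $3\leq n\leq7$. The same generators
suffice for $n\leq6$, and one further $\GL_6(\Z)$-orbit, attached to
the root system $\mathsf E_6$, is needed for $n=7$. The cone
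computations rest on sharp multiplicity bounds for divisors on powers
of an elliptic curve, indexed by Voronoi's perfect forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We study effective divisors on the moduli space $\Mbar_{1,n}$ of stable
genus one curves with $n$ ordered points. For each $n\geq3$, Chen and
Coskun~\cite{ChenCoskun} obtained infinitely many extremal divisors by
imposing one linear relation on the points. The problem is to decide
when these divisors and the boundary account for the whole cone. Chen
and Patel~\cite{ChenPatel} posed this question and answered it
negatively for $n\geq6$. The survey~\cite[Section 3]{ChenSurvey} lists
$\Mbar_{1,3}$ among the smallest moduli spaces of curves whose extremal
rays are not all known.

We show that the answer is positive for $n=3$ and negative for every
$n\geq4$. The positive answer is the first case of a theorem on
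weighted pointed curves with up to seven points. Restriction to a fixed
elliptic curve $E$ reduces that theorem to a bound on the multiplicity
of a divisor at the origin of $E^{n-1}$. Voronoi's reduction theory
divides the bound into one inequality for each perfect quadratic form.
We prove these inequalities by removing theta components and by
bounding the directional degrees of a tangent cone. In rank at most six
exactly one of them fails, and a single prime divisor is responsible.

\vskip5pt
\noindent\textbf{Divisors and lattices.}
We work over $\C$ and take divisor classes on moduli stacks. We write
$\Eff$ for the cone of classes of effective $\R$-divisors and $\PEff$
for its closure. A prime divisor $D$ is \emph{extremal} if it spans an
extremal ray of $\PEff$, and \emph{rigid} if $|mD|=\{mD\}$ for all
$m\geq1$.

Let $\lambda$ be the Hodge class and $\delta_\irr=12\lambda$ the divisor
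of curves with a nonseparating node. Let $\delta$ be the divisor of
curves with a rational tail carrying all the points, and $\delta_{ij}$
the divisor where $p_i$ and $p_j$ collide. Put
\[
 \Lambda_n=\{a\in\Z^n:a_1+\cdots+a_n=0\}.
\]
For primitive $a\in\Lambda_n$, the \emph{Chen--Coskun divisor} $D_a$ is
the closure of the locus of smooth curves with $\sum_i a_ip_i\sim0$.
If $a$ is the difference of the $i$th and $j$th coordinate vectors, we
set $D_a=\delta_{ij}$. On $\Mbar_{1,3}$ we also define
\begin{equation}\label{eq:Na}
 N_a=\tfrac12(a_1^2+a_2^2+a_3^2)(\lambda+\delta)
       -\sum_{i<j}a_ia_j\delta_{ij}
 \qquad(a\in\Lambda_3\otimes\R).
\end{equation}
We call $a$ \emph{irrational} if it is not a real multiple of a lattice
vector.

\begin{theorem}[The Chen--Patel question]\label{thm:main}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The cone $\Eff(\Mbar_{1,3})$ is generated by $\delta_\irr$,
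$\delta$, and the $D_a$.
\item The extremal rays of $\PEff(\Mbar_{1,3})$ are exactly those
spanned by these divisors and by the classes $N_a$ with $a$ irrational.
The latter classes are not effective.
\item For every $n\geq4$ there are infinitely many rigid extremal prime
divisors on $\Mbar_{1,n}$ outside the closed cone generated by the
boundary divisors and the $D_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Corollary~\ref{cor:three}. Part (iii) is
Theorem~\ref{thm:four}.
\end{proof}

\subsection*{Weighted curves with at most seven points}
For $n\geq3$, let $X_n$ be Hassett's space~\cite{Hassett} of stable genus
one curves with $n$ points of weight $1/(n-1)$. Any $n-1$ of the points
may coincide, and $X_3\cong\Mbar_{1,3}$. The divisors above are defined
on $X_n$ in the same way.

A new divisor appears for $n=7$. Split nine indices into three
consecutive triples, and let $\Lambda_*$ be the quotient of $\Lambda_9$
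by the vectors that are constant on each triple. This lattice has rank
six. An isomorphism $\iota\colon\Lambda_*\to\Lambda_7$ turns seven points
of a smooth genus one curve into nine points, defined up to a common
translation, such that
\[
 q_1+q_2+q_3\sim q_4+q_5+q_6\sim q_7+q_8+q_9.
\]
These are three line sections of a plane cubic. Let
$\Phi_\iota\subset X_7$ be the closure of the locus where the three
lines are concurrent.

\begin{theorem}[Effective cones of the weighted spaces]\label{thm:weighted}
For $3\leq n\leq6$, the cone $\Eff(X_n)$ is generated by $\delta_\irr$,
$\delta$, and the $D_a$. The cone $\Eff(X_7)$ is generated by these
divisors and the $\Phi_\iota$. The $\Phi_\iota$ form an infinite family
of rigid extremal prime divisors.
\end{theorem}

\begin{proof}
This is Theorem~\ref{thm:Xn}.
\end{proof}

\subsection*{Multiplicities and perfect forms}
Let $E$ be an elliptic curve without complex multiplication. For a
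lattice $\Lambda$ of rank $r$, put $A_\Lambda=\Hom(\Lambda,E)\cong E^r$.
The numerical class of a divisor $D$ on $A_\Lambda$ is a quadratic form
$Q_D$ on the dual lattice $\Lambda^\vee$. Each primitive $a\in\Lambda$
defines a homomorphism $A_\Lambda\to E$. Its kernel $\Theta_a$ is a smooth
prime divisor of class $a^2$, which we call a \emph{theta divisor}. When
$r=6$, the concurrency condition gives a divisor
$Z_\iota\subset A_\Lambda$ for each isomorphism
$\iota\colon\Lambda_*\to\Lambda$.

\begin{theorem}[Sharp multiplicity bound]\label{thm:mult}
Let $r\leq6$, and let $D\subset A_\Lambda$ be a prime divisor. If $r=6$,
assume that $D$ is not one of the $Z_\iota$. Then there is a finite
decomposition
\[
 Q_D=\sum_a c_a\,a^2,\qquad c_a\geq0,\qquad \sum_a c_a\geq\mult_0D,
\]
over primitive vectors $a\in\Lambda$. The divisors $Z_\iota$ are prime
and admit no such decomposition.
\end{theorem}

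\begin{proof}
The inequalities for the individual perfect forms are
Theorem~\ref{thm:perfect}, Corollary~\ref{cor:E6}, and
Theorem~\ref{thm:dual}. They are combined in
Section~\ref{subsec:conclusion}.
\end{proof}

The same bound gives the least ratio of weight to index for weak Jacobi
forms on every even lattice of rank at most five
(Corollary~\ref{cor:jacobi}).

\vskip5pt
\noindent\textbf{Relation to existing work and scope.}
Chen--Coskun~\cite{ChenCoskun}, Mullane~\cite{Mullane}, and
Castravet--Laface--Tevelev--Ugaglia~\cite{CLTU} proved that many cones
$\PEff(\Mbar_{g,n})$ are not polyhedral. To our knowledge,
Theorem~\ref{thm:main} is the first complete description of such a cone.

The case $r=2$ of Theorem~\ref{thm:mult} is essentially known. It is dual
to the computation of Seshadri constants on $E\times E$ by Bauer and
Schulz~\cite{BauerSchulz}. Wang and Williams~\cite{WangWilliams}
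determined all weak Jacobi forms of rank two, including their least
weights. Our contributions are the ranks three to six, the passage to
the moduli spaces, and the divisors in Theorem~\ref{thm:main}(iii).

We use Voronoi's theorem~\cite{Voronoi}, the classification of perfect
forms of rank at most six~\cite{KZ,Barnes}, and Wirthm\"uller's Jacobi
forms of type $\mathsf E_6$~\cite{Wirthmuller,Wang}. The description of
six plane points by $\mathsf E_6$ roots on a cuspidal cubic goes back to
Coble. See Colombo--van Geemen--Looijenga~\cite{CGL}, and
\cite{HKT,RSS} for its tropical form. Li~\cite{Li} uses additivity of
directional degrees and independence of leading terms to study Weyl
invariants along a root orbit. Both devices appear in
Section~\ref{sec:E6}, where the directions are minuscule weights. The
use of an elliptic curve with nontorsion normal bundle in
Section~\ref{sec:four} is classical for nine points in the plane and is
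developed in~\cite{CLTU}. A related result for symmetric squares is due
to Laface and Ugaglia~\cite{LafaceUgaglia}.

We do not determine $\Eff(\Mbar_{1,n})$ for $n\geq4$ or $\Eff(X_n)$ for
$n\geq8$.

\vskip5pt
\noindent\textbf{Organization.}
Section~\ref{sec:powers} sets up the multiplicity inequalities.
Section~\ref{sec:perfect} proves them for the perfect forms other than
$\mathsf E_6$ and its dual, and Section~\ref{sec:E6} treats those two.
The effective cones are computed in Section~\ref{sec:moduli}.
Section~\ref{sec:four} constructs the new divisors for $n\geq4$. From the
earlier sections it uses only Lemma~\ref{lem:extremal}.

\section{Divisors on powers of an elliptic curve}\label{sec:powers}

We first attach a multiplicity inequality to each quadratic form. We
then give two ways of proving such an inequality. Until the end of
Section~\ref{sec:E6}, the curve $E$ has no complex multiplication unless
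we say otherwise.

\subsection{Numerical classes and Voronoi's theorem}
The N\'eron--Severi group of $A_\Lambda$ is the group of integral
symmetric bilinear forms on $\Lambda^\vee$. The value $Q_D(v)$ is the
degree of the pullback of $D$ along $v\colon E\to A_\Lambda$. In
particular, $Q_D$ is positive semidefinite if $D$ is effective.

We regard $Q_D$ as an element of $\Sym^2\Lambda_\R$. It pairs with a
quadratic form $P$ on $\Lambda_\R$ by the rule
$\langle a^2,P\rangle=P(a)$. A homomorphism $\pi\colon\Lambda\to\Lambda'$
induces a map $A_{\Lambda'}\to A_\Lambda$. Pullback along this map sends
$Q$ to $\pi(Q)$, and
$\langle\pi(Q),P'\rangle=\langle Q,P'\circ\pi\rangle$.

The \emph{minimum} of a positive definite form $P$ is its least value on
$\Lambda\setminus\{0\}$. The form is \emph{perfect} if the squares $a^2$
of its minimal vectors span $\Sym^2\Lambda_\R$. We always scale perfect
forms to have minimum $2$.

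\begin{theorem}[Voronoi~\cite{Voronoi}; see {\cite[Chapter 3]{Schurmann}}]
\label{thm:voronoi}
Let $Q\in\Sym^2\Lambda_\R$ be positive semidefinite, with kernel defined
over $\Q$. There is a perfect form $P$ such that $Q=\sum_ac_aa^2$, where
$a$ runs over the minimal vectors of $P$ and $c_a\geq0$.
\end{theorem}

For positive semidefinite $Q$, put
\begin{equation}\label{eq:mu}
 \mu(Q)=\inf\{\tfrac12\langle Q,P\rangle:
                  P\text{ has minimum at least }2\}.
\end{equation}
Any decomposition $Q=\sum_ac_aa^2$ over nonzero lattice vectors with
$c_a\geq0$ satisfies $\sum_ac_a\leq\mu(Q)$. For the decomposition in
Theorem~\ref{thm:voronoi} we therefore have
\begin{equation}\label{eq:mu-attained}
 \sum_ac_a=\tfrac12\langle Q,P\rangle=\mu(Q).
\end{equation}

We call a positive definite form $P$ on $\Lambda$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 2\mult_0D\leq\langle Q_D,P\rangle
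\end{equation}
for every effective divisor $D$ on $A_\Lambda$. Both sides are additive
in $D$, so it suffices to test prime divisors. In rank one every form of
minimum at least $2$ is admissible, because $\mult_0D\leq\deg D$. By
\eqref{eq:mu-attained}, the same is true in any rank in which all
perfect forms are admissible.

\subsection{Removing theta components}

\begin{lemma}[Restriction and averaging]\label{lem:average}
Let $P$ be a form of minimum at least $2$ on $\Lambda$. It is admissible
in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is the restriction of an admissible form on a lattice
$\Lambda'\supseteq\Lambda$.
\item There are finitely many homomorphisms of lattices
$\pi_i\colon\Lambda\to\Lambda'_i$ with kernels of rank one, admissible
forms $P'_i$ on $\Lambda'_i$, and numbers $w_i\geq0$ of sum one, such
that $P-\sum_iw_iP'_i\circ\pi_i$ is positive semidefinite.
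\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the map $A_{\Lambda'}\to A_\Lambda$ is smooth and
surjective. Pullback preserves the multiplicity at the origin, and
\eqref{eq:admissible} follows.

In case (ii), let $D$ be prime. If $D=\Theta_a$, then
\eqref{eq:admissible} says that $2\leq P(a)$. Otherwise, $D$ does not
contain the image of $A_{\Lambda'_i}$. Indeed, that image is
$\Theta_{a_i}$, where $a_i$ generates $\ker\pi_i$. The pullback of $D$ to
$A_{\Lambda'_i}$ is thus an effective divisor of multiplicity at least
$\mult_0D$. Hence
$2\mult_0D\leq\langle Q_D,P'_i\circ\pi_i\rangle$ for every $i$. Average
these inequalities and use that $Q_D$ is positive semidefinite.
\end{proof}

\subsection{Directional degrees of the tangent cone}
Identify the tangent space of $A_\Lambda$ at the origin with
$V=\Lambda^\vee\otimes\C$. For a nonzero polynomial $F$ on $V$ and
$0\neq v\in V$, let $\deg_vF$ be the degree of $F(w+sv)$ in $s$ for
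general $w$. This \emph{directional degree} is additive on products.

\begin{lemma}[Directional bound]\label{lem:direction}
Let $F$ be the lowest homogeneous term of a local equation of an
effective divisor $D$ at the origin. Then $\deg_vF\leq Q_D(v)$ for every
nonzero $v\in\Lambda^\vee$.
\end{lemma}

\begin{proof}
Let $\theta$ be the local equation in the coordinates of $V$, and put
$d=\deg F$. Fix a general $w\in V$. As $\eps\to0$, the functions
$\eps^{-d}\theta(\eps w+\eps sv)$ converge to $F(w+sv)$ uniformly on
compact sets. By Hurwitz's theorem, for small $\eps$ they have at least
$\deg_vF$ zeros in a fixed disc, counted with multiplicity. Multiplication
by $\eps$ embeds that disc in $E$. The pullback of $D$ along
$x\mapsto\eps w+v(x)$ is therefore an effective divisor of degree at
least $\deg_vF$. Its degree is $Q_D(v)$.
\end{proof}

\subsection{A test for extremality}
We use the following standard criterion; compare
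\cite[Lemma 4.1]{ChenCoskun}.

\begin{lemma}\label{lem:extremal}
Let $D$ be a prime divisor on a projective $\Q$-factorial variety. Suppose
that a linear functional on numerical classes is negative on $D$ and
nonnegative on all other prime divisors. Then $D$ is rigid and extremal,
and it lies outside the closed cone $\mathcal C$ generated by the other
prime divisors.
\end{lemma}

\begin{proof}
The functional is nonnegative on $\mathcal C$, so $D\notin\mathcal C$.
Every member of $|mD|$ contains $D$, and rigidity follows by induction on
$m$. Since $\PEff$ contains no line, $\PEff=\R_{\geq0}D+\mathcal C$.
Suppose that $D=(bD+x)+(b'D+x')$ with $b,b'\geq0$ and
$x,x'\in\mathcal C$. The functional gives $b+b'\geq1$. Then
$(b+b'-1)D+x+x'=0$ forces $x=x'=0$.
\end{proof}

\section{Perfect forms of rank at most six}\label{sec:perfect}

We apply Lemma~\ref{lem:average} to all but two of the perfect forms of
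rank at most six. Up to similarity, the numbers of perfect forms in ranks
$1,\dots,6$ are $1,1,1,2,3,7$. This is due to Korkine and
Zolotareff~\cite{KZ} in rank at most five and to Barnes~\cite{Barnes} in
rank six; see also~\cite[Chapter 6]{Martinet}. The lattices, with their
determinants at minimum $2$, are
\begin{equation}\label{eq:list}
\begin{array}{c|ccccccc}
\text{lattice}&\mathsf A_r&\mathsf D_r\ (r\geq4)&\mathsf L_r\ (r\geq5)
 &\mathsf M&\mathsf K&\mathsf E_6&\mathsf E_6^*\\ \hline
\text{determinant}&r+1&4&81/16&351/64&343/64&3&243/64
\end{array}
\end{equation}
Perfection of the root lattices and of $\mathsf E_6^*$ is classical. We
define $\mathsf L_r,\mathsf M,\mathsf K$ below and check that they are
perfect. Since the determinants in each rank are distinct, the counts
above then show that the list is complete.

\subsection{Two infinite families}
Let $\mathsf D_r=\{x\in\Z^r:\sum_ix_i\text{ is even}\}$ for $r\geq1$, with
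the standard form. Write $\eps_1,\dots,\eps_r$ for the coordinate vectors.

For $r\geq4$, choose unit vectors $u_1,\dots,u_{r+2}$ in $\R^r$ with
\[
 u_1+u_2+u_3=0,\qquad u_4+u_5+u_6=0,
\]
such that the planes of these two triples and the lines through the
remaining vectors are mutually orthogonal. The Barnes lattice
$\mathsf L_r$ is generated by the differences $u_i-u_j$. It is the kernel
of the map $\sum_i\Z u_i\to\Z/3$ that sends every $u_i$ to $1$. All squared
lengths in $\sum_i\Z u_i$ are integers, and its only unit vectors are the
$\pm u_i$. Thus $\mathsf L_r$ has minimum $2$.

For $r\geq5$ this lattice is perfect. To see this, let $b$ be a symmetric
bilinear form for which all minimal vectors are isotropic, and put
$y_i=u_i-u_7$. Then $b(y_i,y_j)=0$ unless $i$ and $j$ are distinct
members of one triple. Pairing the relation $y_1+y_2+y_3=y_4+y_5+y_6$ with
$y_1,\dots,y_6$ shows that the remaining values vanish too.

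\begin{proposition}\label{prop:families}
The lattices $\mathsf A_r$, $\mathsf D_r$, and $\mathsf L_r$ are admissible
in every rank. In rank at most five, every form of minimum at least $2$
is admissible.
\end{proposition}

\begin{proof}
For $r\geq2$, define $\pi_\pm\colon\mathsf D_r\to\mathsf D_{r-1}$ by sending
$\eps_r$ to $\pm\eps_1$ and fixing the other coordinate vectors. The
average of $|\pi_\pm x|^2$ is $|x|^2$. Lemma~\ref{lem:average}(ii) and
induction show that $\mathsf D_r$ is admissible. So is
$\mathsf A_r\subset\mathsf D_{r+1}$, by Lemma~\ref{lem:average}(i).

These lattices include all perfect forms of rank at most four. Hence
$\mathsf L_4$ is admissible. For $r\geq5$ and $i=1,2,3$, define
$\pi_i\colon\mathsf L_r\to\mathsf L_{r-1}$ by sending $u_{r+2}$ to $u_i$ and
fixing the other $u_j$. Since $u_1+u_2+u_3=0$, the average of
$|\pi_ix|^2$ is again $|x|^2$, and induction applies. The perfect lattices
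of rank five are $\mathsf A_5,\mathsf D_5,\mathsf L_5$, which proves the last
assertion.
\end{proof}

\subsection{The lattices \texorpdfstring{$\mathsf M$ and $\mathsf K$}{M and K}}
The next lemma proves perfection and admissibility together.

\begin{lemma}\label{lem:test}
Let $P$ have rank six and minimum $2$, and let $a_1,\dots,a_{21}$ be
minimal vectors. Let $P_1,\dots,P_{21}$ be pullbacks, under maps with
kernels of rank one, of rank five forms of minimum at least $2$. Suppose
that the matrix $N=(2-P_i(a_j))$ is symmetric and invertible. Suppose also
that $Nw=(2,\dots,2)$ for a positive vector $w$ with $s=\sum_iw_i>1$. Then
$P$ is perfect and admissible.
\end{lemma}

\begin{proof}
If $x$ lies in the kernel of $(P_i(a_j))$, then $x=(\sum_jx_j)w$. Summing
coordinates and using $s\neq1$ gives $x=0$. The $a_j^2$ are therefore a
basis of $\Sym^2\Lambda_\R$, and $P$ is perfect. The form $\sum_iw_iP_i$
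takes the value $2s-2$ on each $a_j$, so it equals $(s-1)P$. Apply
Proposition~\ref{prop:families} and Lemma~\ref{lem:average}(ii) with the
weights $w_i/s$.
\end{proof}

Let $\mathsf M=\Z^6$, with basis $b_1,\dots,b_6$ and form
\[
 P(x)=(x_1+\cdots+x_6)^2+
      \sum_{j=1}^3(x_{2j-1}^2-x_{2j-1}x_{2j}+x_{2j}^2).
\]
This form is integer-valued. If the last sum equals $1$, then
$\sum_ix_i\neq0$, so the minimum is $2$. Also let
\[
 \mathsf K=\Bigl\{x\in\Z^{\Z/7}:\sum_ix_i=0,\quad
                 \sum_iix_i\equiv0\pmod7\Bigr\},
 \qquad P(x)=\tfrac12|x|^2.
\]
This sublattice of $\mathsf A_6$ contains no root, and its minimum is $2$.

\begin{proposition}\label{prop:MK}
The lattices $\mathsf M$ and $\mathsf K$ are perfect and admissible.
\end{proposition}

\begin{proof}
For $\mathsf M$, call $\{1,2\},\{3,4\},\{5,6\}$ the pairs, and put
$s_j=b_{2j-1}+b_{2j}$. Up to sign we have $21$ minimal vectors: three
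vectors $s_i-s_j$, twelve vectors $b_i-b_j$ with $i,j$ in different pairs,
and the six vectors $b_i$. The permutations preserving the set of pairs
act transitively on each of these three types.

Define two maps $\mathsf M\to\mathsf D_5$ of rank five by
$b_j\mapsto v_j-\eps_5$, where
\[
 (v_1,\dots,v_6)=(\eps_1,-\eps_1,\eps_2,-\eps_2,\eps_3,\eps_4)
 \quad\text{or}\quad
 (\eps_2,\eps_3,\eps_2,\eps_4,\eps_1,-\eps_1).
\]
The first kills $s_1-s_2$ and the second kills $b_1-b_3$. Each sends the
other twenty vectors to roots. For the third type, use the map
$b_j\mapsto b_j-b_1$ onto a rank five sublattice of $\mathsf M$. The
pulled-back form has value $0$ on $b_1$, value $3$ on $b_2$, and value $2$
on the other nineteen vectors. By symmetry we obtain $21$ forms with
\[
 N=2I_{15}\oplus\begin{pmatrix}2&-1\\-1&2\end{pmatrix}^{\oplus3}.
\]
Lemma~\ref{lem:test} applies, with fifteen weights $1$ and six weights $2$.

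For $\mathsf K$, put $g_{c,j}=\eps_{c+j}+\eps_{c-j}$, with indices in $\Z/7$.
The $21$ vectors $g_{c,i}-g_{c,j}$ with $1\leq i<j\leq3$ are minimal. Up to
sign, the affine group of $\Z/7$ permutes them transitively. Consider the
matrix
\[
 \pi=\frac17\begin{pmatrix}
 0&1&2&-4&-3&-2&-1\\
 0&1&2&3&4&-2&-1\\
 0&2&4&6&1&3&5\\
 0&-5&-3&-1&-6&-4&-2\\
 0&3&-1&2&-2&1&-3
 \end{pmatrix}.
\]
Modulo $7$, each row of $7\pi$ is a multiple of $(0,1,\dots,6)$. Each
column of $7\pi$ has even sum. Thus $\pi(\mathsf K)\subseteq\mathsf D_5$. We
compute
\[
\begin{array}{c|cccc}
 c&0&1&2&3\\ \hline
 \pi(g_{c,1}-g_{c,2})&0&\eps_1-\eps_3&\eps_3+\eps_5&\eps_2-\eps_5\\
 \pi(g_{c,1}-g_{c,3})&\eps_1-\eps_2&\eps_1+\eps_4&\eps_2+\eps_5&\eps_2-\eps_4
\end{array}
\]
These vectors span $\R^5$, and the two entries in each column differ by
a root. The map $\pi$ intertwines $i\mapsto-i$ with
$(y_1,\dots,y_5)\mapsto-(y_2,y_1,y_4,y_3,y_5)$, which covers the other
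values of $c$. Hence $\pi$ kills one of the $21$ vectors and sends the
others to roots. Its translates by the affine group give $N=2I_{21}$, and
Lemma~\ref{lem:test} applies with all weights equal to $1$.
\end{proof}

\begin{theorem}[The forms outside type $\mathsf E_6$]\label{thm:perfect}
Every perfect form of rank at most six other than $\mathsf E_6$ and
$\mathsf E_6^*$ is admissible.
\end{theorem}

\begin{proof}
Combine \eqref{eq:list} with Propositions~\ref{prop:families}
and~\ref{prop:MK}.
\end{proof}

\section{Type \texorpdfstring{$\mathsf E_6$}{E6}: minuscule directions
and concurrent lines}\label{sec:E6}

The root lattice and its dual need different arguments. For the first we
prove an inequality for directional degrees along the minuscule weights.
For the second we use invariant theta functions to isolate the one prime
divisor that violates \eqref{eq:admissible}. Throughout, $W$ is the Weyl
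group of type $\mathsf E_6$.

\subsection{Directional degrees along the minuscule orbit}
Let $\Lambda$ be the root lattice, with root system $\mathcal R$. Roots
are linear functions on $V=\Lambda^\vee\otimes\C$. Let
$\Omega\subset\Lambda^\vee$ be an orbit of $27$ minuscule weights; the
other such orbit is $-\Omega$. Each $\omega\in\Omega$ takes a value $\pm1$
on $16$ of the $36$ positive roots and vanishes on the rest.

\begin{lemma}[Local estimate]\label{lem:local}
Let $\nu$ be the order of vanishing at a point of a smooth curve $C$. Let
$z\in V\otimes\C(C)$ satisfy $\alpha(z)\neq0$ for all roots $\alpha$.
Suppose that $\nu(\alpha(z))=q(\alpha)$ for a real quadratic form $q$.
Define $M$ and $\kappa\geq0$ by
\[
 M=\max_\alpha q(\alpha),\qquad \sum_{\alpha>0}q(\alpha)=36M-16\kappa.
\]
If $F$ is homogeneous of degree $d$ and $\deg_\omega F\leq b$ for all
$\omega\in\Omega$, then
\[
 \nu(F(z))\geq dM-b\kappa.
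\]
\end{lemma}

\begin{proof}
Multiplying $z$ by a rational function adds a constant to all
$q(\alpha)$. It does not change $\kappa$ or the assertion. We may thus
assume that $\min_\alpha q(\alpha)=0$. The roots with $q(\alpha)>0$ then
vanish at the nonzero limit of $z$. After applying an element of $W$, they
lie in the subsystem $\mathcal R'$ obtained by deleting one simple root
$\beta$. The coefficient $y_0$ of $\beta$ in a root is called its level.

Suppose first that there is a root $\gamma$ of level two. Then
$\mathcal R'$ has type $\mathsf A_5$, $\mathsf A_4+\mathsf A_1$, or
$2\mathsf A_2+\mathsf A_1$. The average of $q$ over the Weyl group of
$\mathcal R'$ has the form
\[
 \bar q=c_0y_0^2+\sum_{j\geq1}c_j|\pr_j(\cdot)|^2,
\]
where $\pr_j$ is the projection to the span of the $j$th component. Here
$2c_j\geq0$ is the mean of $q$ on the roots of that component. The form
$\bar q$ still vanishes on $\mathcal R\setminus\mathcal R'$, so
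\[
 0=4\bar q(\beta)-\bar q(\gamma)
  =\sum_{j\geq1}c_j\bigl(4|\pr_j\beta|^2-|\pr_j\gamma|^2\bigr).
\]
Each $\pr_j\beta$ is a nonzero minuscule weight, and each $\pr_j\gamma$ is
zero or minuscule. In type $\mathsf A_k$ with $k\leq5$, a nonzero minuscule
weight has squared length between $1/2$ and $3/2$. All the brackets are
therefore positive, and $c_j=0$ for $j\geq1$. Thus $q$ vanishes on every
root. In this case $M=\kappa=0$ and $z$ is regular, so the estimate holds.

Otherwise $\mathcal R'$ has type $\mathsf D_5$. Choose coordinates
$y_0,\dots,y_5$ on $\Lambda_\R$ in which $\mathcal R'$ consists of the
$\pm\eps_i\pm\eps_j$ with $1\leq i<j\leq5$. The roots of level one are then
$(1;\pm\frac12,\dots,\pm\frac12)$, with an even number of minus signs. On
these $16$ points the functions $1$, $y_i$, and $y_iy_j$ for
$1\leq i<j\leq5$ are linearly independent. Indeed, they are multiples of
the $16$ characters of the group of even sign changes. Since $q$ vanishes
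on these points,
\[
 q=\sum_{i=1}^5c_i(y_i^2-y_0^2/4),\qquad
 q(\pm\eps_i\pm\eps_j)=c_i+c_j.
\]
Among three roots with sum zero, the least valuation occurs at least
twice. Hence the largest of any three $c_i$ occurs at least twice. After
reordering, $c_1\leq c_2=\cdots=c_5=c$. We also have $c+c_1\geq0$ and
$M=2c$.

The three weights $\omega_1=y_0$ and $\omega_{2,3}=-y_0/2\pm y_1$ are
minuscule and have sum zero. Put $k=(c-c_1)/2$ and $k_1=(3c+c_1)/2$, so
that $k_1\geq k\geq0$. Evaluation on the roots gives
\[
 M-q(\alpha)=k_1\omega_1(\alpha)^2+k\,\omega_2(\alpha)^2
                                   +k\,\omega_3(\alpha)^2.
\]
Thus $\kappa=k_1+2k$. Now rescale $z$ so that $M=0$, and write
$z=x\omega_1+x'\omega_2+w$ with $w$ in the span of $y_2,\dots,y_5$. The
roots $\pm\eps_i\pm\eps_j$ with $i,j\geq2$ show that $w$ is regular. The
root $\eps_1+\eps_2$ gives $\nu(x')\geq-2k$. A root of level one with
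$y_1=\frac12$ gives $\nu(x)\geq-k_1-k$.

Expand $F=\sum_{i,j}F_{ij}(w)x^i(x')^j$. Every term has $i\leq b$. Let $h$
be the largest value of $i+j$. The terms with $i+j=h$ form a binary form
of degree $h$ that vanishes to order at least $h-b$ at each of the three
points $[\omega_i]$. Hence $3(h-b)\leq h$, that is, $h\leq3b/2$. The pole
order of each term is therefore at most
\[
 2k(i+j)+(k_1-k)i\leq3kb+(k_1-k)b=b\kappa.\qedhere
\]
\end{proof}

\begin{theorem}[Minuscule directional inequality]\label{thm:minuscule}
Every nonzero homogeneous polynomial $F$ on $V$ satisfies
\[
 12\deg F\leq\sum_{\omega\in\Omega}\deg_\omega F.
\]
\end{theorem}

\begin{proof}
Both sides are additive on products. Replacing $F$ by the product of its
$W$-translates, we may assume that all $\deg_\omega F$ have the same value
$b$. With $d=\deg F$, we must show that $4d\leq9b$.

Choose coordinates $z_1,\dots,z_6$ on $V$ in which the roots are, up to
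sign,
\[
 z_i-z_j,\qquad z_i+z_j+z_k,\qquad z_1+\cdots+z_6,
\]
with distinct indices. Consider the six vectors $v_i(z)=(1,z_i,z_i^3)$. Up
to sign, the determinant of $v_i,v_j,v_k$ and the determinant of the six
squares $v_i^2\in\Sym^2\C^3$ are
\begin{equation}\label{eq:coble}
 (z_i-z_j)(z_i-z_k)(z_j-z_k)(z_i+z_j+z_k),\qquad
 \Bigl(\sum_iz_i\Bigr)\prod_{i<j}(z_i-z_j).
\end{equation}
Let $U\subset\PP(V)$ be the complement of the root hyperplanes. The points
$[v_i(z)]$ define a morphism from the fivefold $U$ to the fourfold of
six-tuples in general position in $\PP^2$ modulo projectivities. Choose
$[z^0]\in U$ with $F(z^0)\neq0$, and choose an irreducible curve through
$[z^0]$ in its fiber. Let $C$ be the smooth projective model of this
curve, and let $z\in V\otimes\C(C)$ be homogeneous coordinates on it. Then
\[
 v_i(z)=h_i\,g\,v_i(z^0)
 \qquad\text{with }g\in\GL_3(\C(C)),\quad h_i\in\C(C)^\times.
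\]

Let $\nu$ be the order at a point $p\in C$, and put
$\gamma_i=\nu(h_i)+\nu(\det g)/3$. Since $\det\Sym^2g=(\det g)^4$, the two
expressions in \eqref{eq:coble} have orders $\gamma_i+\gamma_j+\gamma_k$
and $2\sum_i\gamma_i$. The coordinate functions $z_i$ are a basis of
$\Lambda_\R$. Define a quadratic form on this space by $q(z_i)=\gamma_i/3$
and $q(z_i-z_j)=\nu(z_i-z_j)$. For every set $I$ of indices,
\[
 q\Bigl(\sum_{i\in I}z_i\Bigr)
 +\sum_{\substack{i,j\in I\\i<j}}q(z_i-z_j)=|I|\sum_{i\in I}q(z_i).
\]
Comparison with \eqref{eq:coble} for $|I|=3$ and $|I|=6$ shows that
$\nu(\alpha(z))=q(\alpha)$ for every root.

Lemma~\ref{lem:local} therefore applies at every $p$ and gives numbers
$M_p,\kappa_p$. The divisors of the nonzero functions $\alpha(z)$ and
$F(z)$ have degree zero, so
\[
 36\sum_pM_p=16\sum_p\kappa_p,\qquad d\sum_pM_p\leq b\sum_p\kappa_p.
\]
If all $\kappa_p$ vanished, all ratios of roots would be constant on $C$,
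and $C$ would map to a point of $\PP(V)$. Thus $\sum_p\kappa_p>0$, and
$4d\leq9b$.
\end{proof}

\begin{corollary}\label{cor:E6}
The root lattice $\mathsf E_6$ is admissible.
\end{corollary}

\begin{proof}
The invariant form $\sum_{\omega\in\Omega}\omega^2$ takes the value
$27\cdot16/36=12$ on each root. Thus
$\langle Q,P\rangle=\frac16\sum_\omega Q(\omega)$. Apply
Theorem~\ref{thm:minuscule} and Lemma~\ref{lem:direction} to the lowest
term of a local equation of $D$.
\end{proof}

\subsection{The dual lattice}
Realize the root lattice of type $\mathsf E_6$ as
\[
 R=\{x\in\R^9:\text{each triple has sum zero, and all }x_i-x_j\in\Z\},
\]
with the form $Q_*=\sum_ix_i^2$. It contains $3\mathsf A_2$ with index three,
and its dual is $\Lambda_*$. The perfect form $P_*$ on $\Lambda_*$ is $3/2$
times the dual of $Q_*$. Hence $\langle Q_*,P_*\rangle=9$, and $2P_*$ has
an integral Gram matrix.

Let $Z\subset A_{\Lambda_*}$ be the divisor defined by the determinant of
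the three lines in the introduction. The next lemma holds for every
elliptic curve.

\begin{lemma}[The concurrency divisor]\label{lem:Z}
The divisor $Z$ has class $Q_*$ and multiplicity $5$ at the origin. In the
Weierstrass family it has a local equation whose lowest term is
independent of $(g_2,g_3)$, including when the cubic is nodal.
\end{lemma}

\begin{proof}
Pass to the \'etale cover $3\mathsf A_2\otimes E\to A_{\Lambda_*}$, on which
each triple of points has sum zero. For $x_1+x_2+x_3=0$, write
\[
 \frac{\sigma(u-x_1)\sigma(u-x_2)\sigma(u-x_3)}{\sigma(u)^3}
 =\ell_0(x)+\ell_2(x)\wp(u)+\ell_3(x)\wp'(u).
\]
The $\ell_j$ are the coordinates of the line through the three points.
As functions of $x$ they have the factors of automorphy of the left side,
so they are theta functions of class $x_1^2+x_2^2+x_3^2$. The determinant
of three such rows therefore has class $Q_*$.

Give $x_i,g_2,g_3$ the weights $1,-4,-6$. Then $\ell_j$ is a power series
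in $x$ with coefficients in $\C[g_2,g_3]$, homogeneous of weight $j$. At
$g_2=g_3=0$ we have $\sigma(u)=u$, so the row is $(1,e_2,e_3/2)$, where
$e_j$ is the elementary symmetric function of the triple. Terms involving
$g_2$ or $g_3$ have higher degree in $x$. The lowest term of the
determinant is thus the nonzero quintic formed from the three rows
$(1,e_2,e_3/2)$.
\end{proof}

Write $E=\C/(\Z+\Z\tau)$. Let $\mathcal T=\bigoplus_m\mathcal T_m$ be the
ring of $W$-invariant theta functions on $A_{\Lambda_*}=R\otimes E$, where
$\mathcal T_m$ consists of those of class $mQ_*$. We use two known results.
The first is that the Hilbert series of $\mathcal T$ is
$(1-s)^{-3}(1-s^2)^{-3}(1-s^3)^{-1}$~\cite{Looijenga}. The second is that
there are $W$-invariant weak Jacobi forms $\varphi_j(\tau,z)$ for $R$, of
weight $-j$ and index $m_j$, with
\begin{equation}\label{eq:wirth}
 (j,m_j)=(0,1),\ (2,1),\ (5,1),\ (6,2),\ (8,2),\ (9,2),\ (12,3).
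\end{equation}
Their Jacobian, the determinant with rows
$(m_j\varphi_j,\partial_{z_1}\varphi_j,\dots,\partial_{z_6}\varphi_j)$, is
a nonzero constant times
$\prod_{\alpha>0}\vartheta(\tau,\alpha(z))/\eta(\tau)^3$. Here $\vartheta$
is the odd Jacobi theta function and $\eta$ is the Dedekind function. See
\cite[Theorem 3.6]{Wirthmuller} and \cite[Sections 2--4]{Wang}.

\begin{lemma}[Orders of invariant theta functions]\label{lem:orders}
The ring $\mathcal T$ is a polynomial ring in the $\varphi_j(\tau,\cdot)$.
The order at the origin of a nonzero element of $\mathcal T_m$ is the
least value of $\sum_jjn_j$ over the monomials $\prod_j\varphi_j^{n_j}$
that occur in it.
\end{lemma}

\begin{proof}
If the first nonzero Taylor term of a weak Jacobi form of weight $k$ has
degree $d$, its coefficients are holomorphic modular forms of weight
$k+d$. Hence $d\geq-k$. Let $f_j$ be the term of degree $j$ in $\varphi_j$.
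The term of degree $36$ in the Jacobian is
$f_0\det(\partial_{z_i}f_j)_{j>0}$. It is nonzero, because the theta
product has order $36$. Thus $f_0$ is a nonzero constant and the other
$f_j$ are algebraically independent.

In a monomial of index $m$, the exponent $n_0$ is determined by the other
exponents. The lowest terms of these monomials are therefore linearly
independent. The Hilbert series shows that the monomials span
$\mathcal T_m$, and both assertions follow.
\end{proof}

\begin{theorem}[The unique exception]\label{thm:dual}
The divisor $Z$ is prime, and it is the divisor of $\varphi_5$. Every
other prime divisor $D$ on $A_{\Lambda_*}$ satisfies
$2\mult_0D\leq\langle Q_D,P_*\rangle$.
\end{theorem}

\begin{proof}
A $W$-invariant effective divisor has class $mQ_*$ for some $m$. Its line
bundle differs from that of $\mathcal T_m$ by an invariant point of
$\Pic^0$. Such a point is torsion, since $W$ fixes no nonzero vector of
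$R$. Moreover, $W$ acts on an equation of the divisor by a character.
Thus a positive multiple of the divisor is defined by an element of
$\mathcal T$.

Let $Z'$ be the divisor of $\varphi_5$. If its components formed more than
one $W$-orbit, a power of $\varphi_5$ would be a product of two nonconstant
elements of $\mathcal T$ whose divisors have no common component. This
contradicts unique factorization. Hence $Z'$ is a sum of $c$ translates
under $W$ of one prime divisor, possibly repeated. That divisor has
multiplicity $5/c$ at the origin, and its class pairs with $2P_*$ to give
$18/c$. Both numbers are integers, so $c=1$ and $Z'$ is prime.

Let $D\neq Z'$ be prime. Choose $c\geq1$ such that $c\sum_{w\in W}w^*D$ is
the divisor of some $g\in\mathcal T_m$. Then
$9m=c|W|\langle Q_D,P_*\rangle$. The element $g$ is not divisible by
$\varphi_5$, so it contains a monomial without $\varphi_5$. In
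\eqref{eq:wirth} we have $j\leq9m_j/2$ for $j\neq5$.
Lemma~\ref{lem:orders} now gives $c|W|\mult_0D\leq9m/2$, which is the
required inequality.

By Lemma~\ref{lem:Z}, the divisor $Z$ violates this inequality, since
$10>9$. It therefore contains $Z'$. The two divisors have the same class,
so they are equal.
\end{proof}

\subsection{The multiplicity bound and weak Jacobi forms}
\label{subsec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Apply Theorem~\ref{thm:voronoi} to $Q_D$, and let $P$ be the resulting
perfect form. By Theorem~\ref{thm:perfect} and Corollary~\ref{cor:E6},
either $P$ is admissible or an isomorphism
$\iota\colon\Lambda_*\to\Lambda$ identifies $P_*$ with $P$. In the second
case Theorem~\ref{thm:dual} applies, because $D\neq Z_\iota$. In both
cases \eqref{eq:mu-attained} gives $\mult_0D\leq\sum_ac_a$. Finally,
$Z_\iota$ is prime by Theorem~\ref{thm:dual}, and
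$\mu(Q_*)\leq9/2<5=\mult_0Z$.
\end{proof}

\begin{corollary}[Least weights]\label{cor:jacobi}
Let $L$ be an even positive definite lattice of rank at most five, and put
$Q(v)=(v,v)$. A nonzero weak Jacobi form for $L$ of weight $k$ and index
$m$ satisfies $k\geq-m\mu(Q)$. Equality is attained for all sufficiently
divisible $m$.
\end{corollary}

\begin{proof}
For very general $\tau$, the form defines a divisor on $L\otimes E$ of
class $mQ$ and multiplicity at least $-k$. Theorem~\ref{thm:mult}, with
$\Lambda=L^\vee$, gives the bound. Conversely, choose the $c_a$ in
Theorem~\ref{thm:voronoi} rational. If all $mc_a$ are even integers, then
$\prod_a(\vartheta(\tau,a(z))/\eta(\tau)^3)^{mc_a}$ is a weak Jacobi form
of index $m$ and weight $-m\mu(Q)$.
\end{proof}

\section{Effective cones of the weighted spaces}\label{sec:moduli}

A divisor class on $X_n$ is determined by its restriction to one fiber
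over $\Mbar_{1,1}$ and by its degree on one curve in $\delta$. The
multiplicity bound controls the restriction, and a covering family of
curves controls the degree.

\subsection{Coordinates on divisor classes}
Let $\mathcal G\to\Mbar_{1,1}$ be the smooth locus of the universal curve,
with its group law. Curves containing a cycle of two or more components
form a locus of codimension two in $X_n$. Its complement is the blow-up of
$\Hom(\Lambda_n,\mathcal G)$ along the zero section. Indeed, taking $p_n$ as
origin identifies the locus of irreducible curves with the complement of
the zero section. Over the blow-up, blowing up the locus where all $n$
sections meet inserts a rational tail. That tail carries $n$ points of an
affine line, not all equal, up to affine transformations. Hence the
exceptional divisor is
\[
 \delta=\Mbar_{1,1}\times\PP(\Lambda_n^\vee\otimes\C).
\]

The fiber over a very general $E$ is the blow-up of $A_{\Lambda_n}$ at the
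origin. Let $e$ be its exceptional divisor. Let
$T=\Mbar_{1,1}\times\{\mathrm{point}\}\subset\delta$. The normal bundle of
$\delta$ restricts on $T$ to the Lie algebra of $\mathcal G$, so
$T\cdot\delta=-T\cdot\lambda$. We assign to a class $D$ the coordinates
$(Q,d,t)$, where $Q-de$ is its restriction to the fiber and
$t=(T\cdot D)/(T\cdot\lambda)$.

\begin{lemma}\label{lem:coordinates}
These coordinates identify the space of real numerical classes on $X_n$
with $\Sym^2(\Lambda_n\otimes\R)\oplus\R^2$. The divisors $D_a$ and
$\Phi_\iota$ are prime, and
\[
 \lambda=(0,0,1),\quad \delta=(0,-1,-1),\quad
 D_a=(a^2,1,0),\quad \Phi_\iota=(\iota(Q_*),5,0).
\]
\end{lemma}

\begin{proof}
The first two formulas follow from the definitions. The divisor $D_a$ is
the strict transform of the kernel of
$a\colon\Hom(\Lambda_n,\mathcal G)\to\mathcal G$. This kernel is smooth and
irreducible. Its strict transform meets $\delta$ in
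$\Mbar_{1,1}\times\{a=0\}$, and so misses a general $T$.

By Lemma~\ref{lem:Z}, the determinant of the three lines vanishes on no
entire fiber of $\Hom(\Lambda_7,\mathcal G)$. Its divisor on a very general
fiber is prime by Theorem~\ref{thm:dual}. Its strict transform is therefore
the prime divisor $\Phi_\iota$. This meets $\delta$ in the product of
$\Mbar_{1,1}$ with a fixed quintic, and so it also misses a general $T$.

The boundary divisors generate the rational Picard group of $\Mbar_{1,n}$;
see~\cite[Section 2]{ChenCoskun}. Pushing forward by the reduction morphism
shows that $\lambda$, $\delta$, and the $\delta_{ij}$ generate that of
$X_n$. The forms $(\eps_i-\eps_j)^2$ are a basis of
$\Sym^2(\Lambda_n\otimes\R)$, which proves the first assertion.
\end{proof}

\subsection{Generators and inequalities}

\begin{theorem}[The cones of $X_n$]\label{thm:Xn}
For $3\leq n\leq7$, the cone $\Eff(X_n)$ is generated by $\delta_\irr$,
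$\delta$, the $D_a$, and, when $n=7$, the $\Phi_\iota$. The $\Phi_\iota$ are
rigid and extremal, and there are infinitely many of them. For $n\leq6$,
\begin{equation}\label{eq:peff}
 \PEff(X_n)=\{(Q,d,t):Q\text{ is positive semidefinite},\
                         \max(d,d-t)\leq\mu(Q)\}.
\end{equation}
A class in \eqref{eq:peff} is effective exactly when the kernel of $Q$ is
defined over $\Q$.
\end{theorem}

\begin{proof}
Suppose that $Q$ is positive semidefinite with rational kernel. Take the
decomposition $Q=\sum_ac_aa^2$ of Theorem~\ref{thm:voronoi}. By
Lemma~\ref{lem:coordinates} and \eqref{eq:mu-attained},
\begin{equation}\label{eq:decomposition}
 (Q,d,t)=\sum_ac_aD_a+\bigl(\mu(Q)-d\bigr)\delta
                     +\bigl(\mu(Q)-d+t\bigr)\lambda.
\end{equation}

Let $D$ be a prime divisor other than $\delta$ and the $\Phi_\iota$. The
curves $T$ cover $\delta$, so $t\geq0$. The restriction of $D$ to a very
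general fiber is effective, possibly zero. It contains neither $e$ nor the
strict transform of any $Z_\iota$, since there are only countably many of
these. Its image in $A_{\Lambda_n}$ thus has class $Q$ and multiplicity
$d$. Applying Theorem~\ref{thm:mult} to each component gives
$d\leq\mu(Q)$. All coefficients in \eqref{eq:decomposition} are therefore
nonnegative. This proves generation.

Let $P_\iota$ be the form on $\Lambda_7$ that corresponds to $P_*$ under
$\iota$. The functional $\langle Q,P_\iota\rangle-2d$ has value $-1$ on
$\Phi_\iota$ and value $2$ on $\delta$. By Theorem~\ref{thm:dual} it is
nonnegative on every other prime divisor. Lemma~\ref{lem:extremal} shows
that $\Phi_\iota$ is rigid and extremal. The classes $\iota(Q_*)$ are
infinite in number, because $Q_*$ has finite stabilizer in $\GL_6(\Z)$.

Now let $n\leq6$. The right side of \eqref{eq:peff} is an intersection of
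closed half-spaces, by \eqref{eq:mu}, and it contains the generators. If a
class in it has rational kernel, then \eqref{eq:decomposition} shows that
it is effective. Any other class in it is a limit of such classes,
obtained by adding a small positive definite form to $Q$. Finally, a
finite nonnegative combination of forms $a^2$ with $a\in\Lambda_n$ has
rational kernel.
\end{proof}

\begin{corollary}[Three marked points]\label{cor:three}
The cone $\Eff(\Mbar_{1,3})$ is generated by $\delta_\irr$, $\delta$, and the
$D_a$. These divisors and the $N_a$ with $a$ irrational span exactly the
extremal rays of $\PEff(\Mbar_{1,3})$. The latter classes are not effective.
\end{corollary}

\begin{proof}
The reduction morphism $\Mbar_{1,3}\to X_3$ is an isomorphism, since the
only tails it contracts carry two marked points and have no moduli
\cite[Section 4]{Hassett}. Thus Theorem~\ref{thm:Xn} applies. From
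\eqref{eq:Na} and Lemma~\ref{lem:coordinates} we obtain $N_a=(a^2,0,0)$.

If $a$ is primitive, then $\mu(a^2)=1$. If $a$ is irrational, the Euclidean
algorithm gives bases $v,v'$ of $\Lambda_3^\vee$ with $v(a)$ and $v'(a)$
arbitrarily small. The forms $2(v^2+v'^2)$ have minimum $2$, so
$\mu(a^2)=0$.

The ray through $a^2$ is extremal among positive semidefinite forms. The
pseudoeffective classes with $Q\in\R_{\geq0}a^2$ therefore form a face. By
\eqref{eq:peff}, this face is the simplicial cone on $\lambda,\delta,D_a$ if
$a$ is primitive, and on $\lambda,\delta,N_a$ if $a$ is irrational. Hence all
the listed rays are extremal. A pseudoeffective class outside these faces
has $Q$ positive definite, and \eqref{eq:decomposition} writes it as a
nonnegative combination of the listed divisors. So there are no other
extremal rays. For irrational $a$ the kernel of $a^2$ is not rational,
which proves the last assertion.
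\end{proof}

\begin{example}[Boundary expressions]
Let $n\leq6$ and consider $b\lambda+b_0\delta+\sum_{i<j}b_{ij}\delta_{ij}$ with
all $b_{ij}\geq0$. The vectors $\eps_i-\eps_j$ are minimal for the perfect
form $\mathsf A_{n-1}$, so $\mu(Q)=\sum b_{ij}$. The class is therefore
pseudoeffective exactly when $b\geq0$ and $b_0\geq0$.
\end{example}

\section{Four marked points and further extremal divisors}\label{sec:four}

We construct negative curves on the generic fiber of
$\Mbar_{1,4}\to\Mbar_{1,2}$. They come from $(-1)$-curves on a quotient
surface with nef anticanonical class. Their closures are the divisors of
Theorem~\ref{thm:main}(iii).

\subsection{A quotient of the generic fiber}
Let $\mathbb F$ be the function field of $\Mbar_{1,2}$. In this subsection
and the next we work over its algebraic closure. Choose the origin of the
generic curve $E$ so that its marked points are $p_1=\xi$ and $p_2=-\xi$.
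Then $E$ has no complex multiplication and $\xi$ is not torsion. The fiber
$S$ of the forgetful map is the blow-up of $E\times E$ at $(\xi,\xi)$ and
$(-\xi,-\xi)$.

Let $e_1,e_2$ be the exceptional curves, and put $e=e_1+e_2$. Let
$\Theta_\pm$ be the pullbacks to $S$ of the curves $x\pm y=0$. Then
\[
 \Theta_\pm^2=0,\qquad \Theta_+\cdot\Theta_-=4,\qquad
 \Theta_\pm\cdot e=0,\qquad e^2=-2,\qquad K_S=e.
\]
The involutions $s(x,y)=(y,x)$ and $(x,y)\mapsto(-x,-y)$ generate a group
$G$ of order four acting on $S$. Let $f\colon S\to Y=S/G$ be the quotient.
The invariant rational classes on $S$ are spanned by
$\Theta_+,\Theta_-,e$, so $Y$ has Picard number three. Also
$H^1(Y,\mathcal O_Y)=H^1(S,\mathcal O_S)^G=0$.

On each tangent plane, the stabilizer either is generated by reflections
or acts as $\{\pm1\}$. Thus $Y$ has only ordinary double points, and $K_Y$
is Cartier. The ramification curves are $\Theta_+$ and the strict transform
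$\Theta_--e$ of the diagonal. The image $\Delta$ of the latter lies in the
smooth locus of $Y$. The ramification formula gives
\[
 -f^*K_Y\equiv\Theta_-+\Theta_+-2e.
\]

The strict transforms of the four curves $x=\pm\xi$ and $y=\pm\xi$ form
one $G$-orbit, and their sum has this same class. Their image is thus an
irreducible curve $B\equiv-K_Y$. Let $\bar e$ be the image of $e_1$. From
$f^*\bar e=e$ and $f^*\Delta=2(\Theta_--e)$ we obtain
\begin{equation}\label{eq:numbers}
 B^2=B\cdot\Delta=0,\qquad \Delta^2=-2,\qquad
 \bar e\cdot B=\bar e\cdot\Delta=1,\qquad \bar e^{\,2}=-\tfrac12.
\end{equation}
In particular, $-K_Y$ is nef.

\begin{lemma}\label{lem:trivial}
The only irreducible curves $\Gamma\subset Y$ with $B\cdot\Gamma=0$ are $B$
and $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma\neq B$, so that $\Gamma$ is disjoint from $B$. The
orthogonal complement of $B$ is spanned by $B$ and $\Delta$. Since
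$H^1(Y,\mathcal O_Y)=0$, we have $\Gamma\sim_\Q aB+b\Delta$ for some
$a,b\in\Q$. Restrict the pullback of this relation to the strict transform
of $x=\xi$, identified with $E$. The divisors $f^*\Gamma$ and $f^*\Delta$
miss this curve. The divisor $f^*B$ restricts to
\[
 (\xi)+(-\xi)-2(\xi)=(-\xi)-(\xi),
\]
which is not torsion. Hence $a=0$. Then $b>0$ and $\Gamma\cdot\Delta<0$, so
$\Gamma=\Delta$.
\end{proof}

\subsection{A sequence of negative curves}

\begin{proposition}\label{prop:curves}
For every $k\geq2$ there is an integral curve $C_k\subset S$ with
\[
 C_k\equiv(k^2-k)\Theta_-+(k^2+k)\Theta_+-(2k^2-1)e,\qquad C_k^2=-2.
\]
\end{proposition}

\begin{proof}
The minimal resolution $\widetilde Y\to Y$ is crepant. Write $K$ for its
canonical class. We have $h^1(\mathcal O_{\widetilde Y})=0$, and $h^0(K)=0$
because $-K$ is nef and numerically nonzero. Hence
$\chi(\mathcal O_{\widetilde Y})=1$.

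Let $\Gamma\subset Y$ be any irreducible curve with $B\cdot\Gamma=1$. By
adjunction, its strict transform satisfies
\begin{equation}\label{eq:adjunction}
 -1\leq\widetilde\Gamma^2\leq\Gamma^2.
\end{equation}
If $\Gamma^2<0$, then $\widetilde\Gamma$ is a smooth rational curve of square
$-1$. This applies to the strict transform $\tilde e$ of $\bar e$.

On $\widetilde Y$ consider the divisor
$F_k=\tilde e-(k^2+k)K-k\Delta$. By \eqref{eq:numbers},
$F_k^2=K\cdot F_k=-1$, so $\chi(F_k)=1$. The divisor $K-F_k$ has degree $-1$
against the nef class $-K$, so $h^2(F_k)=0$. Thus $F_k$ is linearly
equivalent to an effective divisor. Its pushforward $\Gamma_k$ to $Y$
satisfies
\[
 \Gamma_k\equiv\bar e+(k^2+k)B-k\Delta,\qquad
 \Gamma_k^2=-\tfrac12,\quad B\cdot\Gamma_k=1,\quad
 \Delta\cdot\Gamma_k=2k+1.
\]

Every curve on $Y$ has nonnegative integral degree against $B$.
Lemma~\ref{lem:trivial} therefore gives $\Gamma_k=\Gamma+aB+b\Delta$, where
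$\Gamma$ is integral, $B\cdot\Gamma=1$, and $a,b$ are nonnegative integers.
Then
\[
 \Gamma^2=-\tfrac12-2a-2b(2k+1)-2b^2.
\]
By \eqref{eq:adjunction}, $a=b=0$. Hence $\Gamma_k$ is an integral rational
curve.

Put $C_k=f^*\Gamma_k$. It has the stated class and square. It is reduced,
because the two branch curves have squares $-2$ and $0$. The group $G$
permutes its components transitively. The involution $s$ preserves $e_1$,
and $C_k\cdot e_1=2k^2-1$ is odd, so $s$ preserves some component. Since $G$
is abelian, $s$ preserves every component.

Suppose that $C_k$ is reducible. Then each component $C'$ has stabilizer
$\langle s\rangle$, and $C'/\langle s\rangle$ is birational to the rational
curve $\Gamma_k$. The map $x+y\colon C'\to E$ factors through this quotient,
so it is constant. This gives $C_k\cdot\Theta_+=0$. But
$C_k\cdot\Theta_+=4(k^2-k)>0$, a contradiction.
\end{proof}

\begin{example}
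The image of $C_2$ in $E\times E$ has class $8(x^2+xy+y^2)$ and
self-intersection $96$. It has multiplicity $7$ at $(p_1,p_1)$ and at
$(p_2,p_2)$.
\end{example}

\subsection{The extremal divisors}

\begin{theorem}[Infinitely many further extremal rays]\label{thm:four}
Each $C_k$ is defined over $\mathbb F$. Let $H_k\subset\Mbar_{1,4}$ be its
closure. For every $n\geq4$, the pullbacks of $H_2,H_3,\dots$ to
$\Mbar_{1,n}$ are distinct rigid extremal prime divisors. None of them lies
in the closed cone generated by the boundary divisors and the $D_a$.
\end{theorem}

\begin{proof}
The rational numerical classes on $S$ are spanned by $e_1$, $e_2$, the
diagonal, and the curves $x=p_1$ and $y=p_1$. All of these are defined over
$\mathbb F$. A Galois conjugate of $C_k$ therefore has the same class as
$C_k$. Since $C_k^2<0$, it equals $C_k$. Thus $C_k$ descends to $\mathbb F$.

Over a general closed point of $\Mbar_{1,2}$, the fiber $C$ of $H_k$ is an
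integral curve with $H_k\cdot C=C^2=-2$. Its image $\overline C$ in
$E\times E$ is ample, so $\overline C$ is not an elliptic curve. In
particular, $H_k$ meets the interior $\mathcal M_{1,4}$. The forgetful map
$\Mbar_{1,n}\to\Mbar_{1,4}$ is flat, and its fibers over the interior are
integral. The pullback $H_{k,n}$ of $H_k$ is therefore prime, and it is not
a boundary divisor.

Fix general points $p_5,\dots,p_n$ on $E$ and let $(p_3,p_4)$ move along
$\overline C$. The closures of these families are irreducible curves that
cover a dense subset of $H_{k,n}$. Each maps birationally to a curve $C$,
so it has degree $-2$ on $H_{k,n}$. A general member has nonnegative degree
on any other given prime divisor. By Lemma~\ref{lem:extremal}, $H_{k,n}$ is
rigid and extremal, and it lies outside the closed cone generated by all
other prime divisors.

It remains to distinguish $H_{k,n}$ from the $D_a$. For fixed general
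$(E,p_1,p_2)$, the divisor $H_{k,n}$ cuts out $\overline C\times E^{n-4}$ in
$E^{n-2}$. Each $D_a$ cuts out a union of translates of abelian
subvarieties, possibly empty. These loci differ because $\overline C$ is
irreducible and ample. Finally, the class of $\overline C$ determines $k$,
so the divisors $H_{k,n}$ are distinct.
\end{proof}

\end{document}
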